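\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\opname}[1]{\operatorname{\mathsf{#1}}}
\newcommand{\Hom}{\opname{Hom}}
\newcommand{\RHom}{\opname{RHom}}
\newcommand{\End}{\opname{End}}
\newcommand{\Ext}{\opname{Ext}}
\newcommand{\Tor}{\opname{Tor}}
\newcommand{\add}{\opname{add}}
\newcommand{\Sub}{\opname{Sub}}
\newcommand{\GP}{\opname{GP}}
\newcommand{\rad}{\opname{rad}}
\newcommand{\HH}{\opname{HH}}
\newcommand{\sSub}{\underline{\Sub}\,}
\newcommand{\dimv}{\underline{\dim}\,}
\newcommand{\op}{\mathrm{op}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\X}{\mathbb{X}}
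\newcommand{\ma}{\mathcal{A}}
\newcommand{\mc}{\mathcal{C}}
\newcommand{\md}{\mathcal{D}}
\newcommand{\me}{\mathcal{E}}
\newcommand{\ms}{\mathcal{S}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\Cox}{\mathsf{W}_\Delta}
\newcommand{\tB}{\widetilde{B}}

\begin{document}

\title[Higgs categories and preprojective algebras]{On Hom-finite Higgs categories and $2$-Calabi-Yau categories arising from preprojective algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $(Q,F,W)$ be an ice quiver with potential whose relative Ginzburg dg algebra is finite dimensional and concentrated in degree zero. We classify the associated Higgs categories. Each of them is a category of modules over the preprojective algebra of $F$, cut out by a reduced word with signs. We determine which words occur, and show that every cluster-tilting object of the resulting categories comes from an ice quiver with potential. If $F$ is Dynkin, the Higgs category is one of Leclerc's categories for Richardson varieties. As a consequence, we characterize the Calabi-Yau reductions of the Buan-Iyama-Reiten-Scott categories in terms of quivers with potentials. The cluster category of a weighted projective line is such a reduction if and only if there are at most three weights.
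\end{abstract}

\tableofcontents

\section{Introduction}

Cluster algebras with coefficients are categorified by stably $2$-Calabi-Yau ($2$-CY for short) Frobenius categories. The $\Hom$-finite examples have two main sources:
\begin{enumerate}
\item[$\bullet$] preprojective algebras, which give the categories $\Sub\Lambda_w$ of Buan-Iyama-Reiten-Scott \cite{BIRSc} and Gei\ss-Leclerc-Schr\"oer \cite{GLS11}, and the categories $\mc_{v,w}$ of Leclerc \cite{Lec};
\item[$\bullet$] ice quivers with potentials $(Q,F,W)$, which give the Frobenius categories of Pressland \cite{P17} and the Higgs categories of Wu \cite{W}, relative versions of Amiot's generalized cluster categories \cite{A09}.
\end{enumerate}
The second construction was designed for cluster algebras with no visible Lie-theoretic origin, and the known comparison results lead from the first source to the second. The standard cluster-tilting objects of $\Sub\Lambda_w$, and those reachable from them, have frozen Jacobian algebras as endomorphism algebras \cite{BIRSm}, and $\sSub\Lambda_w$ is a generalized cluster category \cite{ART}. In the opposite direction there are realizations of particular families. Acyclic cluster categories are of the form $\sSub\Lambda_w$ \cite{BIRSc,GLS11}. Fu and Geng \cite{FG} proved the same for weighted projective lines with at most three weights, and left open the case of more weights. Behind this lies a general question: which $2$-CY categories arise from preprojective algebras?

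Our main result says that, in the $\Hom$-finite exact case, the second source produces nothing but module categories over preprojective algebras, and it says which ones. Call a Jacobi-finite ice quiver with potential \emph{consistent} if its relative Ginzburg dg algebra is concentrated in degree zero. This is the condition under which Pressland constructs his Frobenius category.

Let $\Delta$ be a finite graph without loops, let $\ma$ be the category of nilpotent finite dimensional modules over its preprojective algebra, and let $\sigma_i$ be the spherical twist at the vertex $i$. For a reduced word with signs $\vartheta=\sigma_{i_1}^{\pm1}\cdots\sigma_{i_l}^{\pm1}$, put
\[
\me(\vartheta)=\ma\cap\vartheta(\ma)[-1].
\]
If all signs are positive, this is $\Sub\Lambda_w$. In Section~\ref{ss:words} we single out the \emph{basic} words by a condition on one module, obtained by applying $\vartheta$ to a simple module.

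\begin{theorem}[Proposition \ref{p:category}, Theorems \ref{t:classification} and \ref{t:dynkin}]\label{t:main-1}
Let $\Delta$ be a finite graph without loops.
\begin{enumerate}
\item For every basic word $\vartheta$, the category $\me(\vartheta)$ is a stably $2$-CY Frobenius category with a cluster-tilting object.
\item The frozen Jacobian algebras of the consistent Jacobi-finite ice quivers with potentials whose frozen subquiver is an orientation of $\Delta$ are exactly the algebras $\End(T)^{\op}$, where $T$ is a basic cluster-tilting object of $\me(\vartheta)$ and $\vartheta$ is a basic word. The corresponding Higgs category is equivalent to $\me(\vartheta)$.
\item If $\Delta$ is Dynkin, then each of these Higgs categories is equivalent to Leclerc's category $\mc_{v,w}$ for a Bruhat interval $v\leq w$.
\end{enumerate}
\end{theorem}

For instance, Pressland's categorification of acyclic cluster algebras with polarised principal coefficients \cite{P23} is a category of modules over a preprojective algebra. In the other direction, part (2) applies to \emph{every} cluster-tilting object of $\Sub\Lambda_w$, with no reachability assumption (Corollary~\ref{c:birs}).

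After passing to stable categories the signs can be removed, at the cost of a Calabi-Yau reduction. This answers the question above.

\begin{theorem}[Theorem \ref{t:characterization}]\label{t:main-2}
For a triangulated category $\mc$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\mc$ is a Calabi-Yau reduction of some $\sSub\Lambda_w$.
\item[(b)] $\mc$ is the stable category of a Frobenius category of nilpotent modules over a preprojective algebra which is closed under extensions and summands and has a cluster-tilting object.
\item[(c)] $\mc$ is the generalized cluster category of the restriction of a consistent Jacobi-finite ice quiver with potential to a set of unfrozen vertices.
\end{enumerate}
\end{theorem}

We also settle the case left open in \cite{FG}: the cluster category of a weighted projective line satisfies these conditions if and only if there are at most three weights (Theorem~\ref{t:wpl}). The obstruction is elementary, and comes from Lenzing's theorem on traces.

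Several ideas in the proofs are borrowed. Lemma~\ref{l:les} is an explicit form of the relative Calabi-Yau duality of Brav-Dyckerhoff \cite{BD}, Yeung \cite{Y} and Wu \cite{W}. Van den Bergh \cite{VdB} and Keller-Liu \cite{KL} construct potentials from Calabi-Yau structures. Theorem~\ref{t:potential} is in the same spirit, but its input is only a rigid module. The reduction of rigid bricks by reflection functors in Lemma~\ref{l:brick} is that of Dana-Speyer-Thomas \cite{DST}, and the proof of Proposition~\ref{p:category} uses the argument of Mukai's lemma. Casals and Christ \cite{CC} construct relative Calabi-Yau categories from positive braids. Here the braid is recovered from the category. We do not treat relative Ginzburg algebras with negative or infinite dimensional cohomology, and we neither use nor prove connectedness of cluster-tilting graphs.

Section~\ref{s:preliminaries} collects the results that we quote. In Section~\ref{s:rigid} we show that consistency amounts to the rigidity of one module over the preprojective algebra of the frozen subquiver. Theorem~\ref{t:main-1} is proved in Section~\ref{s:words}. Theorem~\ref{t:main-2} and the application to weighted projective lines are in Section~\ref{s:reduction}.

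The ground field $K$ is algebraically closed of characteristic zero, and $\D=\Hom_K(-,K)$. The assumption on the characteristic is needed only to quote Lemma~\ref{l:higgs}(2),(3). Modules are left modules and paths are composed from right to left. Results stated in the literature for right modules are applied to the opposite quiver.

\section{Preliminaries}\label{s:preliminaries}

\subsection{Cluster-tilting objects and Calabi-Yau reduction}
All the exact or triangulated categories in which we consider cluster-tilting objects are $\Hom$-finite and Krull-Schmidt, and satisfy $\Ext^1(X,Y)\cong\D\Ext^1(Y,X)$. An object $T$ is \emph{rigid} if $\Ext^1(T,T)=0$. It is \emph{cluster-tilting} if $\add T=\{X\mid\Ext^1(T,X)=0\}$.

Let $U$ be a rigid object of a $2$-CY triangulated category $\mc$, and put $\mathcal Z_U=\{X\mid\Hom(U,X[1])=0\}$. The \emph{Calabi-Yau reduction} at $U$ is the additive quotient $\mc_U=\mathcal Z_U/[\add U]$.

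\begin{lemma}[{\cite[Section 4]{IY}, \cite[Section II.2]{BIRSc}, \cite{ZZ}}]\label{l:reduction}\leavevmode
\begin{enumerate}
\item $\mc_U$ is a $2$-CY triangulated category. Its suspension $X\langle1\rangle$ is the cone of a left $\add U$-approximation of $X$, its triangles are induced by those of $\mc$ with three terms in $\mathcal Z_U$, and $\Hom_{\mc_U}(X,Y\langle1\rangle)\cong\Hom_\mc(X,Y[1])$. A reduction of $\mc_U$ is a reduction of $\mc$.
\item The cluster-tilting objects of $\mc_U$ are the images of the cluster-tilting objects $T$ of $\mc$ with $U\in\add T$. If $\mc$ has a cluster-tilting object, then so does $\mc_U$.
\item If $\mc$ is the stable category of a Frobenius category, then the preimage of $\mathcal Z_U$ is a Frobenius category with stable category $\mc_U$.
\end{enumerate}
\end{lemma}

\subsection{Ice quivers with potentials}\label{ss:ice}
An \emph{ice quiver with potential} $(Q,F,W)$ consists of a finite quiver $Q$ without loops, a subquiver $F$, not necessarily full, and a potential $W$ in the complete path algebra $K\langle\langle Q\rangle\rangle$. Vertices and arrows of $F$ are called \emph{frozen}. The \emph{frozen Jacobian algebra} $J(Q,F,W)$ is the quotient of $K\langle\langle Q\rangle\rangle$ by the closed ideal generated by the cyclic derivatives $\partial_aW$ of the unfrozen arrows $a$. We say that $(Q,F,W)$ is \emph{Jacobi-finite} if this algebra is finite dimensional. Put $e=\sum_{i\in F_0}e_i$.

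Let $A$ be a finite dimensional quotient of $J(Q,F,W)$ by a closed ideal contained in the arrow ideal. Consider the projective $A$-bimodules $Ae_j\otimes e_iA$ with the following generators, where $i\in Q_0$ and $a\in Q_1$:
\[
[i]=e_i\otimes e_i,\quad [a]=e_{t(a)}\otimes e_{s(a)},\quad [a^*]=e_{s(a)}\otimes e_{t(a)},\quad [i^*]=e_i\otimes e_i .
\]
They are placed in homological degrees $0,1,2,3$ respectively. Let $d$ be the derivation $d(a_n\cdots a_1)=\sum_ka_n\cdots a_{k+1}[a_k]a_{k-1}\cdots a_1$, and set
\begin{gather*}
\mu_1[a]=a[s(a)]-[t(a)]a,\qquad \mu_2[a^*]=d(\partial_aW),\\
\mu_3[i^*]=\sum_{t(a)=i}a[a^*]-\sum_{s(a)=i}[a^*]a .
\end{gather*}
Denote by $\bP$ the complex generated by all $[i]$ and $[a]$, and by the $[a^*]$ and $[i^*]$ with $a$ and $i$ unfrozen. It has an augmentation $\bP\to A$ with $H_0(\bP)=A$. A Jacobi-finite ice quiver with potential is \emph{consistent} if $\bP\to A$ is a resolution for $A=J(Q,F,W)$. In this case $A$ has global dimension at most $3$.

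This agrees with the definition in the introduction. Indeed, let $\Gamma$ be the complete relative Ginzburg dg algebra \cite[Section 2]{KW}, so that $H^0(\Gamma)=A$. The standard resolution of a simple dg module $S$ gives $A\otimes^{\mathbf L}_\Gamma S\cong\bP\otimes_AS$. Hence consistency is equivalent to $A\otimes_\Gamma^{\mathbf L}A\cong A$, that is, to $A\otimes^{\mathbf L}_\Gamma\tau_{<0}\Gamma=0$. Looking at the top cohomology, we see that this means $\tau_{<0}\Gamma=0$.

\subsection{Higgs categories}
For a set $I$ of unfrozen vertices, let $(Q|_I,W|_I)$ be the restriction of $(Q,W)$ to $I$, and let $\mc_{(Q|_I,W|_I)}$ be its generalized cluster category \cite{A09}.

\begin{lemma}\label{l:higgs}
Let $(Q,F,W)$ be Jacobi-finite and consistent, and put $A=J(Q,F,W)$ and $B=eAe$.
\begin{enumerate}
\item \cite[Theorems 1--3]{P17} The algebra $B$ is Iwanaga-Gorenstein. The category $\GP(B)$ of finitely generated $B$-modules $X$ with $\Ext^{>0}_B(X,B)=0$ is a stably $2$-CY Frobenius category with cluster-tilting object $eA$.
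\item \cite{W}, \cite[Theorem 1.1]{KW} The Higgs category of $(Q,F,W)$ is equivalent to $\GP(B)$. Its stable category is triangle equivalent to $\mc_{(Q|_I,W|_I)}$ for $I=Q_0\setminus F_0$, and $eA$ corresponds to the canonical cluster-tilting object.
\item \cite[Theorem 7.4]{K11}, \cite{IYa} For $I\subseteq Q_0\setminus F_0$, the reduction of this stable category at $\bigoplus_{i\notin I}eAe_i$ is triangle equivalent to $\mc_{(Q|_I,W|_I)}$.
\end{enumerate}
\end{lemma}

\begin{lemma}[{\cite{Len}, \cite[Proposition 2.5]{K98}}]\label{l:hh}
Let $A$ be a finite dimensional basic algebra of finite global dimension. Then $\rad A\subseteq[A,A]$ and $\HH_1(A)=0$. In particular, the quiver of $A$ has no loops.
\end{lemma}

\subsection{Preprojective algebras and spherical twists}\label{ss:preprojective}
Let $\Delta$ be a finite graph without loops, with Coxeter group $\Cox$. Given an orientation $F$ of $\Delta$, the complete preprojective algebra $\Lambda$ is generated by the arrows $a\in F_1$ and the opposite arrows $a^*$, subject to $\sum_a(aa^*-a^*a)=0$. Replacing $(a,a^*)$ by $(a^*,-a)$ reverses an edge, so $\Lambda$ depends only on $\Delta$. Let $\ma$ be the category of finite dimensional $\Lambda$-modules.

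Enlarge $\Delta$ by a vertex $\infty$, joined by one edge to every vertex of $\Delta$, and by a further vertex joined to $\infty$ by two edges. The new graph is connected and not Dynkin. Let $\Pi$ be its complete preprojective algebra. Then $\ma$ is a Serre subcategory of the category of $\Pi$-modules. Let $\widehat\md$ be the full subcategory of the derived category of $\Pi$ formed by the complexes with finite dimensional total cohomology. Let $\md\subseteq\widehat\md$ consist of those with cohomology in $\ma$. Unadorned $\Hom$ and $\Ext$ are taken in $\widehat\md$.

For $X,Y\in\ma$, the complex $\RHom(X,Y)$ is computed by the complex $R(X,Y)$, given by
\[
\bigoplus_{i}\Hom_K(X_i,Y_i)\to\bigoplus_{a\in F_1}\!\big(\Hom_K(X_{s(a)},Y_{t(a)})\oplus\Hom_K(X_{t(a)},Y_{s(a)})\big)\to\bigoplus_{i}\Hom_K(X_i,Y_i)
\]
with differentials
\[
f\mapsto(af-fa,\ a^*f-fa^*)_a,\qquad (g,h)\mapsto\sum_a(ah_a-h_aa+g_aa^*-a^*g_a).
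\]
The trace pairing, which in degree one is $\sum_a\operatorname{tr}(g_ah'_a-h_ag'_a)$, gives a natural isomorphism $R(X,Y)\cong\D R(Y,X)[-2]$ (cf.\ \cite{CB}, \cite[Section 8]{GLS07}).

We use the following facts from \cite[Sections III.1, III.2]{BIRSc} and \cite[Section 5]{BKT}.
\begin{enumerate}
\item[(P1)] The category $\widehat\md$ is $2$-CY. For modules $X,Y$ in $\widehat\md$, the Cartan form satisfies
\[
(\dimv X,\dimv Y)=\dim\Hom(X,Y)-\dim\Ext^1(X,Y)+\dim\Hom(Y,X).
\]
\item[(P2)] For $i\in\Delta_0$, let $I_i=\Pi(1-e_i)\Pi$. The functor $\sigma_i=I_i\otimes^{\mathbf L}_\Pi-$ is an autoequivalence of $\widehat\md$ and of $\md$, and it acts on dimension vectors by the reflection $s_i$. There are triangles
\[
\sigma_iX\to X\to\D\RHom(X,S_i)\otimes S_i,\qquad \RHom(S_i,X)\otimes S_i\to X\to\sigma_i^{-1}X .
\]
Thus $\sigma_iS_i=S_i[1]$. For a module $X$, the complex $\sigma_iX$ is a module if and only if $\Hom(S_i,X)=0$, and $\sigma_i^{-1}X$ is a module if and only if $\Hom(X,S_i)=0$.
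\item[(P3)] For a reduced expression $w=s_{i_1}\cdots s_{i_l}\in\Cox$, the ideal $I_w=I_{i_1}\cdots I_{i_l}$ and the functor $\sigma_w=\sigma_{i_1}\cdots\sigma_{i_l}=I_w\otimes^{\mathbf L}_\Pi-$ depend only on $w$. We have $\sigma_w\ma\subseteq\md^{[-1,0]}$ and $\sigma_w^{-1}\ma\subseteq\md^{[0,1]}$. Every product of the ideals $I_i$ is some $I_w$, so every module in $\ma$ is annihilated by some $I_w$.
\item[(P4)] The algebra $\Lambda_w=\Pi/I_w$ is a finite dimensional quotient of $\Lambda$, and is Iwanaga-Gorenstein of dimension at most one. The category $\Sub\Lambda_w=\GP(\Lambda_w)$ of submodules of finitely generated free $\Lambda_w$-modules equals $\{X\in\ma\mid\Hom_\Pi(I_w,X)=0\}$. It is a stably $2$-CY Frobenius category with a cluster-tilting object.
\end{enumerate}
For $v\leq w$ in the Bruhat order, put
\[
\mc_{v,w}=\{X\in\ma\mid\Ext^1_\Pi(I_v,X)=0=\Hom_\Pi(I_w,X)\}.
\]
For $\Delta$ Dynkin these are, up to the standard duality, the categories of \cite{Lec}.

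\section{Frozen Jacobian algebras vs rigid modules}\label{s:rigid}

\subsection{A long exact sequence}
Let $(Q,F,W)$ and $A$ be as in Section~\ref{ss:ice}, and let $\Lambda$ be the preprojective algebra of $F$. The identity $\sum_{a\in Q_1}(a\,\partial_aW-\partial_aW\,a)=0$ shows that
\[
\varphi_W:\Lambda\to eAe,\qquad a\mapsto a,\quad a^*\mapsto\partial_aW
\]
is an algebra homomorphism. So $eM\in\ma$ for every finite dimensional $A$-module $M$.

Let $\bP'$ be the complex which has all the generators $[a^*]$ and $[i^*]$, and in which the frozen generators $[a]$ and $[i]$ are set to zero. There is an obvious chain map $\gamma:\bP\to\bP'$. Write $(-)^\vee=\RHom_{A^e}(-,A^e)$. This duality exchanges $[i]$ with $[i^*]$ and $[a]$ with $[a^*]$, and exchanges $\mu_1$ with $\mu_3$ up to sign. The map $\mu_2$ is self-dual, because the coefficient of $[b]$ in $\mu_2[a^*]$ and that of $[a]$ in $\mu_2[b^*]$ are both read off from the occurrences of the pair $a,b$ in the cycles of $W$. Hence
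\begin{equation}\label{e:dual}
\bP'\cong\bP^\vee[3].
\end{equation}
For finite dimensional $A$-modules $M$ and $N$, put
\[
C(M,N)=\Hom_{A^e}(\bP,\Hom_K(M,N)),\qquad C'(M,N)=\Hom_{A^e}(\bP',\Hom_K(M,N)).
\]
Then $H^0C(M,N)=\Hom_A(M,N)$, and \eqref{e:dual} gives
\begin{equation}\label{e:dualH}
H^pC'(M,N)\cong\D H^{3-p}C(N,M).
\end{equation}
If $\bP$ is a resolution of $A$, then $H^pC(M,N)=\Ext^p_A(M,N)$ for all $p$.

\begin{lemma}\label{l:les}
There is a long exact sequence
\[
\cdots\to H^pC'(M,N)\xrightarrow{\gamma^*}H^pC(M,N)\to\Ext^p(eM,eN)\to H^{p+1}C'(M,N)\to\cdots
\]
in which the map $\Hom_A(M,N)\to\Hom(eM,eN)$ is restriction.
\end{lemma}

\begin{proof}
Put
\begin{gather*}
E^0=E^3=\bigoplus_{i\in Q_0}\Hom_K(M_i,N_i),\\
E^1=\bigoplus_{a\in Q_1}\Hom_K(M_{s(a)},N_{t(a)}),\qquad E^2=\bigoplus_{a\in Q_1}\Hom_K(M_{t(a)},N_{s(a)}).
\end{gather*}
Let $\delta_p:E^{p-1}\to E^p$ be induced by $\mu_p$. Write $E^p=E^p_+\oplus E^p_-$ and $x=x_++x_-$ for the decomposition into frozen ($+$) and unfrozen ($-$) components. Then
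\[
C=(E^0\to E^1\to E^2_-\to E^3_-),\qquad C'=(E^0_-\to E^1_-\to E^2\to E^3).
\]
Write $a^*$ for the image of $\partial_aW$ in $A$, which is zero if $a$ is unfrozen. We have
\[
(\delta_2\delta_1f)_a=a^*f-fa^*,\qquad \delta_3\delta_2g=-\sum_{a\in F_1}(g_aa^*-a^*g_a).
\]
The first formula is a telescoping sum. The second is obtained by applying $d$ to $\sum_a(a\,\partial_aW-\partial_aW\,a)=0$. Consequently $R=R(eM,eN)$ is the complex $E^0_+\to E^1_+\oplus E^2_+\to E^3_+$ with differentials
\[
f\mapsto((\delta_1f)_+,\delta_2\delta_1f),\qquad (g,h)\mapsto\delta_3h-\delta_3\delta_2g .
\]
By the same formulas,
\[
\rho^0f=f_+,\qquad\rho^1g=(g_+,(\delta_2g)_+),\qquad\rho^2h=-(\delta_3h)_+
\]
defines a chain map $\rho:C\to R$.

Let $Z$ be its cocone, with $Z^p=C^p\oplus R^{p-1}$ and differential $(c,x)\mapsto(dc,\rho c-dx)$. The assignments
\[
f\mapsto(f,0),\quad g\mapsto(g,0),\quad h\mapsto(h_-,(0,h_+)),\quad k\mapsto(k_-,-k_+)
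\]
in degrees $0,1,2,3$ form an injective chain map $C'\to Z$ which lifts $\gamma^*$. Its cokernel is the complex $E^0_+\to E^1_+\oplus E^0_+\to E^1_+$ with differentials $f\mapsto((\delta_1f)_+,f)$ and $(g,f)\mapsto g-(\delta_1f)_+$. This complex is acyclic, and the lemma follows.
\end{proof}

\subsection{Boundary maps}
Let $A$ be a finite dimensional basic algebra with a complete set of primitive orthogonal idempotents $e_i$. Let $\Delta$ be a graph without loops on a subset of the indices, and put $e=\sum_{i\in\Delta_0}e_i$. A homomorphism $\varphi:\Lambda\to eAe$ with $\varphi(e_i)=e_i$ is a \emph{boundary map} if
\begin{itemize}
\item the $\Lambda$-module $eA$ is rigid;
\item right multiplication $A\to\End_\Lambda(eA)^{\op}$ is bijective.
\end{itemize}

\begin{proposition}\label{p:boundary}
If $(Q,F,W)$ is Jacobi-finite and consistent, then $\varphi_W$ is a boundary map for $A=J(Q,F,W)$.
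\end{proposition}

\begin{proof}
We have $H^pC(A,A)=0$ for $p>0$. By \eqref{e:dualH}, $H^pC'(A,A)=0$ for $p<3$. Now apply Lemma~\ref{l:les} with $M=N=A$.
\end{proof}

\subsection{From boundary maps to potentials}
For the converse, we first have to find the frozen arrows.

\begin{lemma}\label{l:orientation}
Let $A$ have finite global dimension, and let $\varphi$ be a boundary map. Then $\Delta$ has an orientation $F$ such that the elements $\varphi(a)$, $a\in F_1$, are linearly independent modulo $\rad^2A$.
\end{lemma}

\begin{proof}
Let $Y$ be the vector space spanned by the arrows of $\Lambda$, with the symplectic form which pairs $a$ with $a^*$. Put $S=A/\rad A$. Then $\Ext^1(eS,eS)=R^1(eS,eS)=\D Y$, and the trace pairing is the dual symplectic form. The restriction map
\[
r:\Ext^1_A(S,S)\to\Ext^1(eS,eS)
\]
is dual to the map $\varphi_1:Y\to\rad A/\rad^2A$ induced by $\varphi$. We claim that the image of $r$ is Lagrangian.

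Let $P$ be a finite projective resolution of $S$, and let $\mathbf R$ be the total complex of $R(eP,eP)$. It computes $\RHom(eS,eS)$, and it carries the trace pairing $\mathbf R\cong\D\mathbf R[-2]$. By naturality, this induces the above form on $H^1\mathbf R=\D Y$. Consider the subcomplex
\[
\mathbf U=\ker(R^0\to R^1)=\Hom^\bullet_\Lambda(eP,eP)=\Hom^\bullet_A(P,P).
\]
The map $H^1\mathbf U\to H^1\mathbf R$ is $r$. The orthogonal of $\mathbf U$ is $\mathbf U^\perp=R^0\oplus R^1\oplus\operatorname{im}(R^1\to R^2)$. Since $eA$ is rigid, $\mathbf U^\perp/\mathbf U$ is acyclic. So $H^1\mathbf U$ and $H^1\mathbf U^\perp$ have the same image in $H^1\mathbf R$. Since $\mathbf R/\mathbf U^\perp\cong\D\mathbf U[-2]$, the image of $H^1\mathbf U^\perp$ is the orthogonal of the image of $H^1\mathbf U$. This proves the claim.

It follows that $\ker\varphi_1$ is Lagrangian in $Y$. Every Lagrangian subspace is transversal to a coordinate Lagrangian subspace, that is, to the span of a set containing exactly one arrow of each pair $\{a,a^*\}$. Such a set is the required orientation.
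\end{proof}

\begin{theorem}\label{t:potential}
Let $A$ have finite global dimension, and let $\varphi$ be a boundary map. Let $Q$ be the quiver of $A$. Then there are a subquiver $F$ of $Q$, which is an orientation of $\Delta$, and a potential $W$ with finitely many terms, such that $(Q,F,W)$ is consistent, $A\cong J(Q,F,W)$ and $\varphi=\varphi_W$.
\end{theorem}

\begin{proof}
\emph{Step 1: the potential.} By Lemma~\ref{l:orientation}, we may write $A=KQ/I$ with $I$ admissible, in such a way that $F\subseteq Q$ and $\varphi(a)=a$ for $a\in F_1$. By Lemma~\ref{l:hh}, $Q$ has no loops. The derivation $d$ gives the standard exact sequence of bimodules
\begin{equation}\label{e:standard}
0\to I/I^2\xrightarrow{d}\bP_1\xrightarrow{\mu_1}\bP_0\to A\to0 .
\end{equation}
Put $y_a=\varphi(a^*)$ for $a\in F_1$, and $y_a=0$ for the other arrows. The preprojective relation says that $y=(y_a)$ is a cycle in $A\otimes_{A^e}\bP_1=\bigoplus_ae_{s(a)}Ae_{t(a)}$. Since $\HH_1(A)=0$, it is a boundary. So there are finitely many $r_k\in e_{j_k}Ie_{i_k}$ and $z_k\in e_{i_k}KQe_{j_k}$ with $y=\sum_kz_k\otimes d(r_k)$.

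Set $W=\sum_kr_kz_k$. The terms of $\partial_aW$ in which $a$ is removed from some $z_k$ add up to an element of $I$. The remaining terms add up to $y_a$ modulo $I$. Hence $A$ is a quotient of $J(Q,F,W)$, and $\varphi=\varphi_W$. In particular, the complexes $\bP$ and $\bP'$ over $A$ are defined, and Lemma~\ref{l:les} applies.

\emph{Step 2: the augmentation splits.} Choose a triangle $Z\to\bP\to A\to Z[1]$ in the derived category of $A$-bimodules. Its terms are perfect, because $A^e$ has finite global dimension. We claim that the composite
\[
\theta:Z\to\bP\xrightarrow{\gamma}\bP'\cong\bP^\vee[3]\to Z^\vee[3]
\]
is an isomorphism. It suffices to check this after applying
\[
\Phi=\RHom_{A^e}(-,\Hom_K(A,A))=\RHom_A(-,A),
\]
since $\Phi$ detects zero objects among perfect complexes.

Write $C=C(A,A)$ and $C'=C'(A,A)$. The map $\Phi(A)\to\Phi(\bP)=C$ is the inclusion of $H^0C$, so $\Phi(Z)=\tau_{\geq1}C$. Dually, $\Phi(Z^\vee[3])=\tau_{\leq2}C'$. Thus $\Phi(\theta)$ is the map $\tau_{\leq2}C'\to\tau_{\geq1}C$ induced by $\gamma^*$.

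As $\varphi$ is a boundary map, $H^0C\to\End(eA)$ is bijective and $\Ext^1(eA,eA)=0$. By Lemma~\ref{l:les}, $H^0C'=0$, the map $H^1C'\to H^1C$ is bijective, and the map $H^2C'\to H^2C$ is injective. By \eqref{e:dualH}, we get $H^3C=0$ and
\[
\dim H^2C'=\dim H^1C=\dim H^1C'=\dim H^2C.
\]
So $\Phi(\theta)$ is a quasi-isomorphism, and the claim is proved. It follows that $Z\to\bP$ is a split monomorphism. Hence $\bP\cong A\oplus Z$ and $Z\cong Z^\vee[3]$.

\emph{Step 3: $Z$ vanishes.} Put $S=A/\rad A$ and $h^p=\dim\Hom_{A^e}(Z,\Hom_K(S,S)[p])$. Step 2 gives
\[
\dim H^pC(S,S)=\dim\Ext^p_A(S,S)+h^p,\qquad h^p=h^{3-p}.
\]
The complex $C(S,S)$ vanishes in negative degrees, and $H^0C(S,S)=\End_A(S)$. Moreover, $\dim H^1C(S,S)\leq|Q_1|=\dim\Ext^1_A(S,S)$. So $h^p=0$ for $p\leq1$, and hence for all $p$. Every simple bimodule is a summand of $\Hom_K(S,S)$, so $Z=0$.

Thus $\bP$ is a resolution of $A$. By \eqref{e:standard}, the elements $\partial_aW$ with $a$ unfrozen generate $I/I^2$. They therefore generate the closure of $I$ as a closed ideal, and $A=J(Q,F,W)$.
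\end{proof}

\section{Higgs categories via signed reduced words}\label{s:words}

\subsection{Admissible words}\label{ss:words}
We keep the notation of Section~\ref{ss:preprojective}. The projective resolution of the simple $\Pi$-module $S_\infty$ gives functorial isomorphisms of vector spaces
\begin{equation}\label{e:framing}
\Hom(S_\infty,X[p+1])\cong H^p(X)\qquad(X\in\md).
\end{equation}
In particular, a pair $(B,u)$ with $B\in\ma$ and $u\in B$ is the same as an extension
\[
0\to B\to\tB\to S_\infty\to0.
\]
For $X\in\ma$, it yields an exact sequence
\begin{equation}\label{e:ev}
0\to\Hom(\tB,X)\to\Hom(B,X)\xrightarrow{\mathrm{ev}_u}X\to\Ext^1(\tB,X)\to\Ext^1(B,X)\to0,
\end{equation}
where $\mathrm{ev}_u(f)=f(u)$.

A \emph{signed reduced word} is a product $\vartheta=\sigma_{i_1}^{\varepsilon_1}\cdots\sigma_{i_l}^{\varepsilon_l}$, where $\varepsilon_k=\pm1$ and $s_{i_1}\cdots s_{i_l}$ is a reduced expression in $\Cox$.

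\begin{lemma}\label{l:brick}
For a pair $(B,u)$, the following are equivalent:
\begin{enumerate}
\item[(a)] $\tB\cong\vartheta(S_\infty)$ for a signed reduced word $\vartheta$;
\item[(b)] $\tB$ is rigid and $\End(\tB)=K$;
\item[(c)] $B$ is rigid and $\mathrm{ev}_u:\End(B)\to B$ is bijective.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{e:ev}, (c) means that $\Hom(\tB,B)=0=\Ext^1(\tB,B)$. The map $\End(\tB)\to\Hom(\tB,S_\infty)=K$ is surjective with kernel $\Hom(\tB,B)$, so $\Ext^1(\tB,B)$ embeds in $\Ext^1(\tB,\tB)$. Thus (b) implies (c).

Assume (c). Then $\End(\tB)=K$. Put $\beta=\dimv\tB$. By (P1),
\[
(\beta,\dimv B)=\dim\Hom(B,\tB)=\dim\End(B)=\dim B.
\]
We also have $(\beta,\alpha_\infty)=2-\dim B$. Hence $(\beta,\beta)=2$, and $\tB$ is rigid. This proves (b).

Clearly (a) implies (b). For the converse, let $M$ be any rigid $\Pi$-module with $\End(M)=K$ and dimension vector $\beta=\alpha_\infty+\nu$, where $\nu$ is supported on $\Delta$. We show by induction on the height $|\nu|$ that $M\cong\vartheta(S_\infty)$ for a signed reduced word $\vartheta$. The case $\nu=0$ is trivial.

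Let $\nu\neq0$. From $(\beta,\beta)=2$ and $(\alpha_\infty,\nu)=-|\nu|$ we get $(\beta,\nu)=|\nu|>0$. So $(\beta,\alpha_i)>0$ for some $i\in\Delta_0$. Since $\End(M)=K$, one of $\Hom(M,S_i)$ and $\Hom(S_i,M)$ vanishes. By (P2), $\sigma_i^{-\varepsilon}M$ is a module for some sign $\varepsilon$, and its dimension vector $s_i\beta$ is smaller than $\beta$. By induction, $\sigma_i^{-\varepsilon}M\cong\vartheta'(S_\infty)$ for a signed reduced word $\vartheta'$ over some $x\in\Cox$. Now
\[
(\alpha_\infty,x^{-1}\alpha_i)=(s_i\beta,\alpha_i)<0.
\]
So the root $x^{-1}\alpha_i$ is positive, and the word $\sigma_i^\varepsilon\vartheta'$ is reduced.
\end{proof}

A signed reduced word $\vartheta$ is \emph{admissible} if $\vartheta(S_\infty)$ is a module which has $S_\infty$ as a quotient. Then $\vartheta(S_\infty)=\tB$ for a pair $(B,u)$ as in Lemma~\ref{l:brick}. For $\lambda\in\Lambda$, let $\varphi(\lambda)$ be the endomorphism of $B$ which sends $u$ to $\lambda u$. This defines an algebra homomorphism
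\[
\varphi:\Lambda\to\End(B)^{\op},
\]
and hence a decomposition $B=\bigoplus_{i\in\Delta_0}B_i$, where $B_i$ is the image of $\varphi(e_i)$. We call $\vartheta$ \emph{basic} if it is admissible and the modules $B_i$ are indecomposable and pairwise non-isomorphic.

\subsection{The category $\me(\vartheta)$}
Let $\vartheta$ be admissible, and put
\[
\me(\vartheta)=\{X\in\ma\mid\vartheta^{-1}X\in\ma[-1]\}.
\]
By \eqref{e:framing}, we have
\begin{equation}\label{e:cohomology}
H^p(\vartheta^{-1}X)\cong\Hom(\tB,X[p+1])\qquad(X\in\md).
\end{equation}
In particular, $\vartheta^{-1}\ma\subseteq\md^{[-1,1]}$. By taking orthogonals of the aisles, we also obtain $\vartheta\ma\subseteq\md^{[-1,1]}$. From \eqref{e:cohomology} and \eqref{e:ev} we get
\begin{equation}\label{e:E}
\begin{aligned}
\me(\vartheta)&=\{X\in\ma\mid\Hom(\tB,X)=0=\Ext^1(\tB,X)\}\\
&=\{X\in\ma\mid\mathrm{ev}_u:\Hom(B,X)\xrightarrow{\ \sim\ }X,\ \Ext^1(B,X)=0\}.
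\end{aligned}
\end{equation}
For $X\in\me(\vartheta)$, the bijection $\mathrm{ev}_u$ is $\Lambda$-linear when $\Lambda$ acts on $\Hom(B,X)$ through $\varphi$.

\begin{proposition}\label{p:category}
Let $\vartheta$ be admissible, and put $\me=\me(\vartheta)$.
\begin{enumerate}
\item $\me$ is closed under extensions and kernels, and $B$ is a projective generator of $\me$.
\item $\me$ has a cluster-tilting object.
\item For every cluster-tilting object $T$ of $\me$, we have $B\in\add T$, and $\End(T)$ has global dimension at most $3$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Closure under extensions is clear. Let $f:X\to Y$ be a morphism in $\me$. The functor $\Hom(\tB,-)$ vanishes on $\ker f$ and on $\operatorname{im}f$, because they are submodules of objects of $\me$. So $\Ext^1(\tB,\ker f)$ embeds in $\Ext^1(\tB,X)=0$, and $\ker f\in\me$. By Lemma~\ref{l:brick} and \eqref{e:E}, $B$ is a projective object of $\me$, and every object of $\me$ is a quotient of some $B^n$.

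(2) For $V\in\ma$, truncating $\vartheta^{-1}V$ gives a triangle
\[
V'\to V\to LV\to V'[1],\qquad V'\in\vartheta\md^{\leq0},\quad LV=\vartheta(H^1(\vartheta^{-1}V))[-1].
\]
We have $LV\in\md^{\geq0}$ and $V'[1]\in\md^{\leq0}$. So $LV$ is a module, and it lies in $\me$.

We claim that $LV$ is rigid if $V$ is. Since $\Hom(V',LV)=0$, the map $\Ext^1(LV,LV)\to\Ext^1(V,LV)$ is injective. By (P1), we also have $\Hom(LV,V'[2])=0$. Hence, for every $\eta:LV\to LV[1]$, the composite $V\to LV\xrightarrow{\eta}LV[1]$ lifts to a map $V\to V[1]$. If $V$ is rigid, the composite vanishes, and so $\eta=0$.

Choose $w$ with $I_wB=0$. By (1), $\me$ consists of $\Lambda_w$-modules. Let $V$ be a cluster-tilting object of $\Sub\Lambda_w$, and let $X\in\me$. A right $\add V$-approximation $V_0\to X$ is surjective, because $\Lambda_w\in\add V$. Its kernel $V_1$ lies in $\Sub\Lambda_w$ and satisfies $\Ext^1(V,V_1)=0$, so $V_1\in\add V$. As $H^0(\vartheta^{-1}X)=0=H^2(\vartheta^{-1}V_1)$, the sequence
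\[
0\to H^1(\vartheta^{-1}V_1)\to H^1(\vartheta^{-1}V_0)\to H^1(\vartheta^{-1}X)\to0
\]
is exact. It gives a triangle $LV_1\to LV_0\to X\to LV_1[1]$, that is, a short exact sequence in $\me$. If $\Ext^1(LV,X)=0$, then this sequence splits by (P1). Hence $LV$ is a cluster-tilting object.

(3) We have $B\in\add T$ because $\Ext^1(T,B)\cong\D\Ext^1(B,T)=0$. The kernel $X$ of a morphism in $\add T$ lies in $\me$ by (1). A right $\add T$-approximation of $X$ is surjective. Its kernel lies in $\me$ and has no extensions with $T$, so it belongs to $\add T$. Thus every second syzygy over $\End(T)^{\op}$ has projective dimension at most one.
\end{proof}

\subsection{The classification}

\begin{theorem}\label{t:classification}
Let $A$ be a finite dimensional basic algebra, let $\Delta$ be a graph without loops on a subset of its vertices, and put $e=\sum_{i\in\Delta_0}e_i$. The following are equivalent.
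\begin{enumerate}
\item[(a)] $A\cong J(Q,F,W)$ for a consistent ice quiver with potential in which $F$ is an orientation of $\Delta$.
\item[(b)] $A$ has finite global dimension and admits a boundary map $\Lambda\to eAe$.
\item[(c)] $A\cong\End(T)^{\op}$ for a basic cluster-tilting object $T$ of $\me(\vartheta)$, where $\vartheta$ is a basic word and $e_i$ is the projection onto $B_i$ for $i\in\Delta_0$.
\end{enumerate}
In the situation of \textup{(c)}, the functor $\Hom(B,-)$ is an exact equivalence from $\me(\vartheta)$ to the Higgs category $\GP(eAe)$, and it sends $T$ to $eA$.
\end{theorem}

\begin{proof}
(c)$\Rightarrow$(b). The global dimension is finite by Proposition~\ref{p:category}(3). We have $eAe=\End(B)^{\op}$, and $eA=\Hom(B,T)\cong T$ as $\Lambda$-$A$-bimodules. So the homomorphism $\varphi$ of Section~\ref{ss:words} is a boundary map.

(b)$\Rightarrow$(a). This is Theorem~\ref{t:potential}.

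(a)$\Rightarrow$(c). By Proposition~\ref{p:boundary}, $T=eA$ is a rigid $\Lambda$-module with $\End(T)^{\op}=A$. Put $B=eAe$ and $u=e$. Then $B$ is rigid, and $\mathrm{ev}_u$ is bijective on $\Hom(B,B)=eAe$ and on $\Hom(B,T)=eA$. Lemma~\ref{l:brick} provides an admissible word $\vartheta$, and $T\in\me(\vartheta)$ by \eqref{e:E}. The modules $B_i=eAe_i$ are indecomposable and pairwise non-isomorphic, since $A$ is basic. So $\vartheta$ is basic.

Let $X\in\me(\vartheta)$, and consider the $A$-module $N=\Hom(T,X)$. Then $eN=\Hom(B,X)\cong X$, and the restriction map
\[
N=\Hom_A(A,N)\to\Hom(eA,eN)\cong\Hom(T,X)=N
\]
is the identity. Since $H^1C(A,N)=0$, Lemma~\ref{l:les} gives $H^0C'(A,N)=0=H^1C'(A,N)$. By \eqref{e:dualH}, this means that $\Ext^3_A(N,A)=0=\Ext^2_A(N,A)$. As $A$ has global dimension at most $3$, the module $N$ has projective dimension at most one. Multiplying a projective resolution by $e$, we obtain an exact sequence
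\begin{equation}\label{e:resolution}
0\to T_1\to T_0\to X\to0,\qquad T_0,T_1\in\add T.
\end{equation}
It splits if $\Ext^1(T,X)=0$. Hence $T$ is a cluster-tilting object of $\me(\vartheta)$.

It remains to prove the last assertion. The functor $\Hom(B,-)$ is exact on $\me(\vartheta)$, and following it by restriction along $\varphi$ gives the inclusion of $\me(\vartheta)$ in $\ma$. So it is fully faithful and reflects exactness. Each $X\in\me(\vartheta)$ has a resolution \eqref{e:resolution}, which stays exact under $\Hom(-,B)$. Since $eA\in\GP(eAe)$ by Lemma~\ref{l:higgs}(1), it follows that $X\in\GP(eAe)$.

Conversely, let $X\in\GP(eAe)$. As $eA$ is cluster-tilting in $\GP(eAe)$, there is a sequence \eqref{e:resolution} which stays exact under $\Hom_{eAe}(-,eAe)$. Regard it as a sequence of $\Lambda$-modules. Then $\Hom(\tB,X)$ embeds in $\Ext^1(\tB,T_1)=0$. Moreover,
\[
\Ext^1(\tB,X)=\ker\big(\Ext^2(\tB,T_1)\to\Ext^2(\tB,T_0)\big),
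\]
and this is dual to the cokernel of $\Hom(T_0,\tB)\to\Hom(T_1,\tB)$. The cokernel vanishes because $\Hom(T_k,\tB)=\Hom(T_k,B)$. So $X\in\me(\vartheta)$.
\end{proof}

Together with Proposition~\ref{p:category}(2) and Lemma~\ref{l:higgs}, this proves parts (1) and (2) of Theorem~\ref{t:main-1}.

\subsection{Positive words and Dynkin graphs}
For $w\in\Cox$, put $M_w=\sigma_w(S_\infty)$. This is a module, because $\Tor^\Pi_1(I_w,S_\infty)=\Tor_2^\Pi(\Lambda_w,S_\infty)$ is a subquotient of $\Lambda_we_\infty=0$. By \eqref{e:framing} and (P3),
\[
\Hom(M_w,S_i)=H^{-1}(\sigma_w^{-1}S_i)=0\qquad(i\in\Delta_0).
\]
So $M_w$ has simple top $S_\infty$, and $\sigma_w$ is admissible. By (P4), $\me(\sigma_w)=\Sub\Lambda_w$. The pairs $(B,u)$ and $(\Lambda_w,1)$ both represent the forgetful functor on this category, so they are isomorphic. Hence $\sigma_w$ is basic as soon as every $s_i$ occurs in $w$. We can always arrange this by shrinking $\Delta$.

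\begin{corollary}\label{c:birs}
Let $T$ be any basic cluster-tilting object of $\Sub\Lambda_w$. Then $\End(T)^{\op}\cong J(Q,F,W)$ for a consistent ice quiver with a finite potential. There is a triangle equivalence from $\sSub\Lambda_w$ to the generalized cluster category of the unfrozen part of $(Q,W)$ which sends $T$ to the canonical cluster-tilting object.
\end{corollary}

\begin{proof}
Combine Theorems~\ref{t:classification} and \ref{t:potential} with Lemma~\ref{l:higgs}(2).
\end{proof}

\begin{theorem}\label{t:dynkin}
Let $\Delta$ be a disjoint union of Dynkin graphs, and let $\vartheta$ be admissible. Then there are $v\leq w$ in $\Cox$ such that $\sigma_v$ restricts to an exact equivalence $\me(\vartheta)\to\mc_{v,w}$.
\end{theorem}

\begin{proof}
Since $\Cox$ is finite, we can choose $v$ of maximal length with $\sigma_vB\in\ma$. Then $M=\sigma_v\tB$ is a module with $\End(M)=K$, and there is an exact sequence
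\[
0\to\sigma_vB\to M\to M_v\to0.
\]

We claim that $\Hom(M,S_i)=0$ for all $i\in\Delta_0$. Suppose that this fails for some $i$. As $\Hom(M_v,S_i)=0$, we get
\[
\Hom(B,\sigma_v^{-1}S_i)=\Hom(\sigma_vB,S_i)\neq0.
\]
If $s_iv<v$, then $\sigma_v^{-1}S_i=\sigma_{s_iv}^{-1}S_i[-1]\in\md^{\geq1}$, which is impossible. So $s_iv>v$. Since $\End(M)=K$, we have $\Hom(S_i,M)=0$, and hence $\Hom(S_i,\sigma_vB)=0$. By (P2), $\sigma_{s_iv}B=\sigma_i\sigma_vB$ lies in $\ma$. This contradicts the choice of $v$.

Thus $M$ has simple top $S_\infty$. Its dimension vector is $w\alpha_\infty$ for some $w\in\Cox$. By (P1), there is a non-zero morphism between $M$ and $M_w$ in at least one direction. Both modules are generated by their one-dimensional components at $\infty$, so this morphism is surjective. Hence $M\cong M_w$. Now \eqref{e:cohomology} gives $H^p(\vartheta^{-1}X)\cong H^p(\sigma_w^{-1}\sigma_vX)$ for $X\in\md$, and therefore
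\[
\sigma_v\me(\vartheta)=\sigma_v\ma\cap\sigma_w\ma[-1].
\]
By (P3), the right hand side lies in $\ma$. It consists of the modules $Y$ with $\Ext^1_\Pi(I_v,Y)=0=\Hom_\Pi(I_w,Y)$.

Finally, we show by induction on the length of $w$ that $\Hom(M_w,M_v)\neq0$ implies $v\leq w$. If $w=1$, then $M_v=S_\infty$, and so $v=1$. Otherwise choose $i$ with $w'=s_iw<w$. Then $\Hom(M_{w'},\sigma_i^{-1}M_v)\neq0$. If $s_iv<v$, then $\sigma_i^{-1}M_v=M_{s_iv}$, so $s_iv\leq w'$ and $v\leq w$. If $s_iv>v$, then $\sigma_iM_v$ is a module, so $\Hom(S_i,M_v)=0$. Since also $\Hom(M_v,S_i)=0$, (P2) gives an exact sequence
\[
0\to M_v\to\sigma_i^{-1}M_v\to S_i^n\to0.
\]
As $\Hom(M_{w'},S_i)=0$, we obtain $\Hom(M_{w'},M_v)\neq0$. Thus $v\leq w'\leq w$.
\end{proof}

For other graphs, we do not claim that every basic word can be brought to the form $\sigma_v^{-1}\sigma_w$. Negative signs occur already in type $A_3$.

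\begin{example}
Let $Q$ be the cycle $1\xrightarrow{a}2\xrightarrow{b}3\xrightarrow{c}1$ with $a$ and $b$ frozen, and let $W=cba$. Then $A=KQ/(ba)$, and $(Q,F,W)$ is consistent. The module $B=A$ has dimension vector $(3,4,2)$. The image of $\varphi_W$ is spanned by the non-zero paths other than $c$. So $\tB$ has top $S_\infty\oplus S_1$, and $\Ext^1(\tB,S_1)=0$ by (P1). It follows that $\sigma_1\tB$ is the submodule of $\tB$ generated at $\infty$, which is $M_w$ for $w=s_2s_1s_3s_2$. Hence $\vartheta=\sigma_1^{-1}\sigma_2\sigma_1\sigma_3\sigma_2$, and the Higgs category is $\mc_{s_1,w}$.
\end{example}

\section{Cluster categories as reductions of $\sSub\Lambda_w$}\label{s:reduction}

\subsection{Embedding into a singularity category}
The modules in $\me(\vartheta)$ need not lie in $\Sub\Lambda_w$, however long $w$ is. Nevertheless they define objects of the singularity category of $\Lambda_w$, which is $\sSub\Lambda_w$ by \cite{Bu}.

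\begin{lemma}\label{l:ext}
Let $\me\subseteq\ma$ be closed under extensions and annihilated by $I_w$. Let $G:\me\to\sSub\Lambda_w$ be the canonical functor to the singularity category. Then the induced map
\[
\Ext^1_\Lambda(X,Y)\to\Hom(GX,GY[1])
\]
is bijective for all $X,Y\in\me$.
\end{lemma}

\begin{proof}
By assumption, $\Ext^1_\Lambda(X,Y)=\Ext^1_{\Lambda_w}(X,Y)$. As $\Lambda_w$ is Iwanaga-Gorenstein of dimension at most one, there is an exact sequence
\[
\xi:\quad0\to P\to\widehat X\to X\to0
\]
with $\widehat X\in\Sub\Lambda_w$ and $P$ a projective $\Lambda_w$-module. We have $\Hom(GX,GY[1])\cong\Ext^1_{\Lambda_w}(\widehat X,Y)$, and the map in question is pull-back along $\widehat X\to X$. It is surjective because $\Ext^1_{\Lambda_w}(P,Y)=0$.

Its kernel consists of the push-outs $f_*\xi$, where $f:P\to Y$. By (P1), the map $f_*:\Ext^1_\Lambda(X,P)\to\Ext^1_\Lambda(X,Y)$ is dual to
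\[
f^*:\Ext^1_\Lambda(Y,X)\to\Ext^1_\Lambda(P,X).
\]
The middle term of an extension of $Y$ by $X$ lies in $\me$, so it is a $\Lambda_w$-module and $f$ lifts to it. Hence $f^*=0$, and therefore $f_*\xi=0$.
\end{proof}

\begin{proposition}\label{p:embedding}
Let $\me\subseteq\ma$ be closed under extensions and summands. Assume that $\me$ is a Frobenius category with a cluster-tilting object $T$. Then $\underline\me$ is triangle equivalent to a Calabi-Yau reduction of $\sSub\Lambda_w$ for some $w\in\Cox$.
\end{proposition}

\begin{proof}
The projective objects of $\me$ form $\add B$ for a summand $B$ of $T$. Choose $w$ with $I_wB=0$, so that $I_w$ annihilates $\me$. Put $\mc=\sSub\Lambda_w$ and $U=GB$. By Lemma~\ref{l:ext}, $U$ is rigid and $G(\me)\subseteq\mathcal Z_U$. So $G$ induces a functor $\overline G:\underline\me\to\mc_U$.

The functor $G$ takes short exact sequences to triangles with terms in $\mathcal Z_U$. In particular, it takes an inflation into an object of $\add B$ to a left $\add U$-approximation. By Lemma~\ref{l:reduction}(1), $\overline G$ is a triangle functor. On $\Hom_{\underline\me}(X,Y[1])=\Ext^1_\Lambda(X,Y)$ it induces the bijection of Lemma~\ref{l:ext}. Hence $\overline G$ is fully faithful.

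Let $\ms$ be its essential image. This is a thick subcategory of $\mc_U$. We write $T$ also for $\overline GT$. Then $\ms=\add T*\add T\langle1\rangle$, the category of extensions of objects of $\add T\langle1\rangle$ by objects of $\add T$.

We check that $\ms$ is contravariantly finite. Given $Z\in\mc_U$, let $Z_1$ be the cone of a right $\add T$-approximation of $Z$. Let $Z_2$ be the cone of a right $\add T\langle1\rangle$-approximation of $Z_1$. By the octahedral axiom, the cocone $S$ of $Z\to Z_2$ lies in $\ms$. For any $S'\to Z$ with $S'\in\ms$, the composite $S'\to Z_1$ factors through $\add T\langle1\rangle$, and so the composite $S'\to Z_2$ vanishes. Thus $S\to Z$ is a right $\ms$-approximation.

By \cite[Proposition 2.3]{IY}, $(\ms,\ms^\perp)$ is a torsion pair. The $2$-CY property gives $\Hom(\ms^\perp,\ms)=0$, so $\mc_U=\ms\times\ms^\perp$. By Lemma~\ref{l:reduction}(2), $\mc_U$ has a cluster-tilting object. Its component $U'$ in $\ms^\perp$ is cluster-tilting in $\ms^\perp$. Therefore $\ms$ is the reduction of $\mc_U$ at $U'$, and hence a reduction of $\mc$.
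\end{proof}

\subsection{Generalized cluster categories arising from preprojective algebras}

\begin{theorem}\label{t:characterization}
For a triangulated category $\mc$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\mc$ is triangle equivalent to a Calabi-Yau reduction of $\sSub\Lambda_w$, for some graph $\Delta$ and some $w\in\Cox$.
\item[(b)] $\mc\cong\underline\me$, where $\me\subseteq\ma$, for some graph $\Delta$, is closed under extensions and summands, is Frobenius, and has a cluster-tilting object.
\item[(c)] $\mc\cong\mc_{(Q|_I,W|_I)}$ for a consistent Jacobi-finite ice quiver with potential $(Q,F,W)$ and a subset $I\subseteq Q_0\setminus F_0$.
\end{enumerate}
In \textup{(c)}$\Rightarrow$\textup{(a)}, one may take for $\Delta$ the underlying graph of $F$.
\end{theorem}

\begin{proof}
Lemma~\ref{l:reduction}(2),(3) shows that (a) implies (b), and Proposition~\ref{p:embedding} is the converse.

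Assume that $\mc$ is the reduction of $\sSub\Lambda_w$ at $U$. By Lemma~\ref{l:reduction}(2), there is a basic cluster-tilting object $T$ of $\Sub\Lambda_w$ with $U\in\add T$. Apply Corollary~\ref{c:birs} to $T$. Let $I$ be the set of unfrozen vertices which do not correspond to summands of $U$. Then Lemma~\ref{l:higgs}(3) gives (c).

Assume (c). By Theorem~\ref{t:classification}, the Higgs category of $(Q,F,W)$ is some $\me(\vartheta)$. Its stable category satisfies (a) by Proposition~\ref{p:embedding}. By Lemma~\ref{l:higgs}(3), $\mc$ is a further reduction of it.
\end{proof}

\subsection{Cluster categories of weighted projective lines}

\begin{theorem}\label{t:wpl}
Let $\X$ be a weighted projective line with weights $p_1,\dots,p_t\geq2$, and let $\mc_\X$ be its cluster category. The following are equivalent:
\begin{enumerate}
\item[(a)] $t\leq3$;
\item[(b)] $\mc_\X$ is triangle equivalent to some $\sSub\Lambda_w$;
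\item[(c)] $\mc_\X$ satisfies the conditions of Theorem~\ref{t:characterization}.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication (a)$\Rightarrow$(b) is \cite[Theorem 1.2]{FG}, and (b)$\Rightarrow$(c) is trivial. Assume (c). Let $T_{sq}$ be the cluster-tilting object of $\mc_\X$ given by the squid tilting sheaf. By Lemma~\ref{l:reduction}(2), its endomorphism algebra is a quotient of that of a basic cluster-tilting object of some $\Sub\Lambda_w$. The latter has finite global dimension by Proposition~\ref{p:category}(3). By Lemma~\ref{l:hh}, every quotient $J$ of $\End(T_{sq})$ therefore satisfies $\rad J\subseteq[J,J]$.

The algebra $\End(T_{sq})$ is the Jacobian algebra attached to the squid algebra by Keller's construction (cf.\ \cite[Section 3.4]{FG}). Keep the two line bundles and the first vertex of each arm, and factor out the other vertices. We obtain the Jacobian algebra $J$ of the quiver with arrows
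\[
x,y:1\to2,\qquad b_j:2\to z_j,\qquad c_j:z_j\to1\qquad(1\leq j\leq t)
\]
and potential $W=\sum_jc_jb_j\ell_j$. Here $\ell_j$ is the linear form in $x,y$ which vanishes at the $j$-th weighted point.

The potential is homogeneous for the path length. The part of degree three of $J/[J,J]$ is the space with basis the $2t$ cycles $c_jb_jx$ and $c_jb_jy$, modulo the $t$ elements $c_jb_j\ell_j$ and the four elements
\[
x\,\partial_xW,\quad x\,\partial_yW,\quad y\,\partial_xW,\quad y\,\partial_yW.
\]
Up to rotation of cycles, $x\,\partial_xW+y\,\partial_yW=\sum_jc_jb_j\ell_j$. So these relations span a space of dimension at most $t+3$, and the quotient has dimension at least $t-3$. Since it has to vanish, $t\leq3$.
\end{proof}

\end{document}
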